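\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
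\newcommand{\mS}{\mathbf{S}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mPhi}{\mathbf{\Phi}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\title{Solving Linear Systems in Truly Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that solves $\mA\vx=\vb$ exactly, for $\mA\in\Z^{n\times n}$ and $\vb\in\Z^n$, in $\delta n$ bits of working space plus a term logarithmic in the input length. Here $\delta>0$ is an arbitrary constant, and nothing is assumed about the condition number, the sparsity, or the size of the entries. The best previous bound in polynomial time was $O(n\log n)$ bits, even for $01$-matrices, and Liu, Nguyen and Yang asked whether $O(n)$ bits suffice. For polynomially bounded entries, a randomized variant returns an entry-wise multiplicative approximation in $O(n)$ bits and $O(n^{4+\gamma}\cdot\nnz(\mA))$ bit operations, for any constant $\gamma>0$.

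Over $\F_2$ the method gives polynomial time with only $O(n\log\log n/\log n)$ bits. We also obtain $\delta n$-bit algorithms for linear regression, rank, eigenvalues and singular values, and for the determinant in the catalytic model.
\end{abstract}

\section{Introduction}

Memory is often the scarcest resource in linear algebra, and its role is well understood only at two extremes. If time is not a concern, the parallel algorithms of Csanky~\cite{Csa76} and Berkowitz~\cite{Ber84} solve an $n\times n$ system in $O(\log^2 n)$ bits of working space, at a cost of $n^{O(\log n)}$ time. If polynomial time is required, the known methods keep at least a few vectors of length $n$ in memory. Wiedemann's algorithm~\cite{Wie86}, for example, stores $O(n)$ elements of a finite field.

Liu, Nguyen and Yang~\cite{LNY25} recently carried the second bound over to the rationals. For an integer matrix with entries in $[-U,U]$, their randomized solver finds a $(1+\eps)$-multiplicative approximation of every entry of $\mA^{-1}\vb$ in $O(n\log(nU))$ bits and $\Otil(n^2\log(1/\eps)\cdot\nnz(\mA))$ bit operations. This is a linear number of words. It is not a linear number of bits, although a column of a $01$-matrix takes only $n$ bits. They point out that the determinant alone can have $\Omega(n\log n)$ bits, and they leave the following question open.
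\begin{center}
\textit{Can linear systems over the rationals be solved in polynomial time and truly linear space,\\ that is, in $O(n\log U)$ or even $O(n)$ bits?}
\end{center}

We answer the stronger form of the question affirmatively. In fact $\delta n$ bits suffice for every constant $\delta>0$, the algorithm is deterministic, and the solution is exact. Our solver is slower than that of \cite{LNY25}, which remains preferable when $n\log(nU)$ bits are available.

The length of the determinant is not the real obstacle, since its bits can be printed from its residues modulo small primes without being stored. The obstacle is that these primes have $\Omega(\log n)$ bits, so a single vector modulo a single prime is already too large. Our main technical result is that the determinant can be computed in polynomial time with vectors of length $O(n/\log n)$.

\subsection{Our Contributions}

Space is counted in bits and excludes the read-only input and the write-only output. In the informal statements below, the input entries and $\log(1/\eps)$ have at most $\poly(n)$ bits and size, respectively. The formal statements have no such restriction.

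\begin{theorem}[Linear system solving, Theorem~\ref{thm:solve}, Informal]
For every constant $\delta>0$, a deterministic polynomial-time algorithm, given an invertible $\mA\in\Z^{n\times n}$ and $\vb\in\Z^n$, outputs $\mA^{-1}\vb$ in $\delta n+O(\log n)$ bits of space. The output can be exact, or a $(1+\eps)$-multiplicative entry-wise approximation.
\end{theorem}

More generally, for every $c\in[n]$ we achieve $n/c+O(\log n\log 2c)$ bits in time $n^{O(\log 2c)}$. The case $c=n$ recovers the bounds of Csanky and Berkowitz. If we ask only for $O(n)$ bits, the exponent of the running time can be made small.

\begin{theorem}[Explicit running time, Theorem~\ref{thm:fast}, Informal]
Let the entries of $\mA$ and $1/\eps$ be at most $\poly(n)$, and let the entries of $\vb$ be at most $n^{O(n)}$. For every constant $\gamma>0$, a randomized algorithm outputs a $(1+\eps)$-multiplicative entry-wise approximation of $\mA^{-1}\vb$ with high probability, in $O(n)$ bits and $O(n^{4+\gamma}\cdot\nnz(\mA))$ bit operations.
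\end{theorem}

In small characteristic the space becomes sublinear. We know of no earlier polynomial-time algorithm for general linear systems over $\F_2$ that uses $o(n)$ bits.

\begin{theorem}[Small fields, Theorem~\ref{thm:small}, Informal]
For a prime $p\le n$, determinants and invertible linear systems over $\F_p$ can be handled in deterministic polynomial time and $O(n\log(p\log n)/\log n)$ bits.
\end{theorem}

Section~\ref{sec:app} gives three applications. Linear regression with $d$ columns takes $\delta d+O(\log n)$ bits, with no rank assumption, compared with $O(d\log(nU))$ in \cite{LNY25}. Eigenvalues of symmetric matrices and singular values take $\delta n+O(\log(nU/\eps))$ bits, compared with $O(n\log(nU/\eps))$. Finally, all but $O(\log n)$ bits of our memory may be catalytic.

\subsection{Related Work}

\paragraph{Linear system solvers.}
Most work on integer systems optimizes time. Dixon's $p$-adic lifting~\cite{Dix82} uses quadratic space, and the block method of Eberly et al.~\cite{EGGSV06} uses about $n^{1.5}$ space for sparse matrices. Kelner~\cite{Kel26} recently reached $\Otil(n\cdot\nnz\cdot\log(\kappa/\eps))$ bit operations for condition number $\kappa$ and relative residual $\eps$, with a stated space bound of $\Otil(n^2\log(\kappa/\eps))$. The closest work to ours is \cite{LNY25}.

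\paragraph{Reachability and catalytic space.}
Barnes, Buss, Ruzzo and Schieber~\cite{BBRS98} decide directed reachability in polynomial time and $n/2^{\Theta(\sqrt{\log n})}$ space. Their algorithm needs to find only one path, whereas linear algebra sums over all walks. Building on their vertex partition and on Cook and Pyne~\cite{CP26}, Edenhofer~\cite{Ede26} and Chmel et al.~\cite{CDKMR26} count walks of length $n$ in $O((n/K)\log^2 n)$ bits by a recursion that takes time $n^{O(\log K)}$. Chakraborty, Datta and Shandilya~\cite{CDS26} extend this to matrix powers, and compute the determinant in polynomial time with $n\log^{O(1)}n$ catalytic bits. This trade-off reaches $O(n)$ bits only at time $n^{\Theta(\log\log n)}$.

\paragraph{Sources of our techniques.}
Our central recurrence interleaves two classical procedures, state elimination~\cite{MY60} and the Newton--Schulz iteration~\cite{Sch33}. The way they are interleaved is borrowed from parity games. Following the breakthrough of Calude et al.~\cite{CJKLS17}, Parys~\cite{Par19} and Lehtinen, Schewe and Wojtczak~\cite{LSW19} evaluate nested fixed points with recursive calls at halved precision. We apply this idea to nested matrix inverses. The resulting formula is evaluated with the register programs of Ben-Or and Cleve~\cite{BC92}, on sub-blocks as in \cite{Ede26,CDKMR26}. Other borrowed tools are credited where they are used.

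\subsection{Paper Organization}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:ff} contains the main construction and the result for small fields. Section~\ref{sec:Q} treats the rationals. Section~\ref{sec:app} gives the applications, and Section~\ref{sec:concl} states what remains open.

\section{Technical Overview}\label{sec:overview}

Cramer's rule, Chinese remaindering and a bordering identity reduce our problem to the following task, with only logarithmic extra space. Given a prime $p=\poly(n)$, compute an entry of
\[
(\mI-z\mA)^{-1}=\mI+z\mA+z^2\mA^2+\cdots \pmod{p,\ z^{n+1}}.
\]
Cut $\mA$ into $K\times K$ blocks of size $n/K$. We can afford a constant number of vectors of length $n/K$ once $K\approx\log n$. By \cite{BC92}, three such vectors suffice to evaluate any formula in the blocks, and a formula of depth $D$ takes $4^D$ block-vector products. So we need a formula of depth $O(\log n)$ for $K\approx \log n$.

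\paragraph{The first attempt: repeated squaring.}
There are $\log n$ squarings, and each sums over $K$ intermediate blocks. The depth is $\Theta(\log K\cdot\log n)$, so the time is $n^{\Theta(\log\log n)}$.

\paragraph{The second attempt: block elimination.}
Eliminating one block at a time avoids the long sums. Each of the $K$ steps uses a constant number of products and one inverse of a pivot block. Newton's iteration computes that inverse modulo $z^{n+1}$ in $\log n$ rounds. The depth is now $\Theta(K\cdot\log n)$, which is worse.

\paragraph{Our approach: overlapping the Newton iterations.}
Round $t$ of Newton's iteration is only accurate modulo $z^{2^t}$, so it needs the pivot only modulo $z^{2^t}$. That much of the pivot is available after round $t$ of the previous elimination step. Hence stage $(k,t)$, meaning elimination step $k$ and Newton round $t$, is a constant-size formula in stages $(k-1,t)$ and $(k,t-1)$. Every chain of dependencies is a monotone path in a $K\times\log n$ grid, and the depth is
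\[
O(K+\log n).
\]
We never truncate the intermediate polynomials. Their high-order terms are wrong, but their degree stays polynomial. We can therefore substitute field elements for $z$ and recover the correct low-order terms by interpolation.

\paragraph{Small fields.}
Over $\F_2$, interpolation needs an extension field with $\Theta(\log n)$-bit elements, which would cancel the saving. We represent such an element as a polynomial and handle one of its evaluations at a time, in a field with $O(\log\log n)$-bit elements. A reduction modulo the defining polynomial then costs depth $O(\log\log n)$. We reduce only once every $\log\log n$ levels, so the depth grows by a constant factor.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Logarithms are to base $2$ unless a base is shown, and $[n]=\{1,\dots,n\}$. Matrices and vectors are in bold. We write $x\approx_\eps y$ if $x$ and $y$ have the same sign and $e^{-\eps}|y|\le|x|\le e^{\eps}|y|$, and we apply this entry-wise to vectors. A floating point is a pair of integers $(a,f)$ that represents $a2^f$. We assume that $\eps$ is a power of two. For an $n\times n$ matrix $\mA$, define $\chi_j=\chi_j(\mA)$ by
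\[
\det(\mI-z\mA)=\sum_{j=0}^n\chi_jz^j.
\]
The characteristic polynomial of $\mA$ is then $\sum_j\chi_jx^{n-j}$, and $\det\mA=(-1)^n\chi_n$.

\subsection{Computational Model}
We use the model of \cite{LNY25}: a RAM with a read-only input and an output stream that cannot be read back. Time is counted in bit operations. The notation $\Otil$ hides factors $\log^{O(1)}n$.

Algorithms are composed by recomputation. To run one algorithm on the output of another, we rerun the inner algorithm whenever the outer one asks for a bit. The running times multiply. The space bounds add, up to a pointer.

\subsection{Chinese Remaindering and Interpolation}

\begin{fact}[\cite{CDL01,HAB02}]\label{fact:log}
The following can be computed deterministically in space logarithmic in the input length, and hence in polynomial time.
\begin{enumerate}
\item The sum and the product of a list of binary integers, and the integer quotient of two binary integers.
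\item Given distinct primes $p_1,\dots,p_J$ in unary and the residues $y\bmod p_i$ of an integer $0\le y<\prod_ip_i$, the binary expansion of $y$.
\end{enumerate}
\end{fact}

\begin{fact}[Chebyshev-type bound]\label{fact:primes}
For every integer $X\ge32$, there are at least $X/(3\log X)$ primes in $(X,2X]$. In particular, their product exceeds $2^{X/3}$.
\end{fact}

\begin{fact}\label{fact:coef}
Let $\E$ be a finite field and $f\in\E[z]$. If $\deg f<|\E|-1$ and $0\le\ell<|\E|-1$, then the coefficient of $z^\ell$ in $f$ is $-\sum_{\zeta\in\E\setminus\{0\}}\zeta^{-\ell}f(\zeta)$.
\end{fact}
\begin{proof}
The sum $\sum_{\zeta\ne0}\zeta^j$ equals $-1$ if $|\E|-1$ divides $j$, and $0$ otherwise.
\end{proof}

\section{Finite Field Linear Algebra with Short Vectors}\label{sec:ff}

\begin{definition}[Block circuit]
A \emph{block circuit} of width $s$ is a directed acyclic graph whose leaves hold $s\times s$ matrices and whose other gates compute the sum, the difference, or the ordered product of two children. Its \emph{depth} is the length of its longest path.

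A block circuit over a finite field is \emph{$S$-explicit} if its gates have names of $O(S)$ bits and the following can be computed from a name in $O(S)$ bits and polynomial time: the type of the gate, the names of its children, and, for a leaf, any requested entry.
\end{definition}

\subsection{A Shallow Circuit for the Resolvent}

Let $\mA$ be a square matrix over a commutative ring. Pad it with zeros to dimension $Ks$ and cut it into $s\times s$ blocks $\mA_{ij}$, for $i,j\in[K]$. Fix an integer $r\ge2$ and write $\Gamma(\mZ)=\mI+\mZ+\dots+\mZ^{r-1}$. We take $r=2$ everywhere except in Section~\ref{sec:fast}.

Define $s\times s$ matrices of polynomials in $z$ as follows. The base cases are $\mF^{0,t}_{ij}=z\mA_{ij}$ for $t\ge0$, and $\mG^{k,0}=\mI$ for $k\in[K]$. For $k\in[K]$, put
\begin{align}
\mZ^{k,t}&=(\mI-\mG^{k,t-1})+\mF^{k-1,t}_{kk}\,\mG^{k,t-1} &&(t\ge1),\label{eq:Z}\\
\mG^{k,t}&=\mG^{k,t-1}\,\Gamma(\mZ^{k,t}) &&(t\ge1),\label{eq:G}\\
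\mF^{k,t}_{ij}&=\mF^{k-1,t}_{ij}+\mF^{k-1,t}_{ik}\bigl(\mG^{k,t}\,\mF^{k-1,t}_{kj}\bigr) &&(t\ge0).\label{eq:F}
\end{align}
Let $\mF^{k,t}$ be the matrix with blocks $\mF^{k,t}_{ij}$. For a parameter $T\ge 1$, set $\mPhi_\mA(z)=\mI+\mF^{K,T}$.

\begin{lemma}\label{lem:circuit}
The following properties hold.
\begin{enumerate}
\item $\mPhi_\mA(z)\equiv\sum_{\ell\ge0}z^\ell\mA^\ell\pmod{z^{r^T}}$.
\item The entries of $\mPhi_\mA$ have degree at most $(2r+1)^{K+T}$.
\item For $r=2$, equations \eqref{eq:Z}--\eqref{eq:F} compute each $\mF^{K,T}_{ij}$ by a block circuit of depth at most $7(K+T)$ whose leaves are $\mI$ and the blocks of $z\mA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le k\le K$, define the power series
\[
\mW^k_{ij}=\sum_{\ell\ge1}z^\ell\sum_{i_1,\dots,i_{\ell-1}\in[k]}\mA_{ii_1}\mA_{i_1i_2}\cdots\mA_{i_{\ell-1}j}.
\]
Then $\mW^0=z\mA$ and $\mW^K=\sum_{\ell\ge1}z^\ell\mA^\ell$. Every $\mW^k_{ij}$ is divisible by $z$. Cutting the sequence $i_1,\dots,i_{\ell-1}$ at each occurrence of $k$ gives the state elimination identity
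\begin{equation}\label{eq:W}
\mW^k_{ij}=\mW^{k-1}_{ij}+\mW^{k-1}_{ik}\,(\mI-\mW^{k-1}_{kk})^{-1}\,\mW^{k-1}_{kj}.
\end{equation}
We show by induction on $k+t$ that
\[
\mG^{k,t}\equiv(\mI-\mW^{k-1}_{kk})^{-1}\quad(k\ge1)\qquad\text{and}\qquad\mF^{k,t}_{ij}\equiv\mW^k_{ij}\qquad\pmod{z^{r^t}}.
\]
The case $k=0$ holds by definition, so let $k\ge1$. If $t=0$, the claim for $\mG^{k,0}=\mI$ holds because $z$ divides $\mW^{k-1}_{kk}$. If $t\ge1$, let $\mS=\mI-\mF^{k-1,t}_{kk}$. The hypothesis for $(k-1,t)$ gives $\mS\equiv\mI-\mW^{k-1}_{kk}$ modulo $z^{r^t}$. Together with the hypothesis for $(k,t-1)$, this shows that $\mZ:=\mZ^{k,t}=\mI-\mS\mG^{k,t-1}$ is divisible by $z^{r^{t-1}}$. Hence
\[
\mS\,\mG^{k,t}=(\mI-\mZ)\,\Gamma(\mZ)=\mI-\mZ^r\equiv\mI\pmod{z^{r^t}},
\]
which proves the claim for $\mG^{k,t}$. In both cases, the claim for $\mF^{k,t}_{ij}$ follows by comparing \eqref{eq:F} with \eqref{eq:W}. Taking $(k,t)=(K,T)$ proves the first property.

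For the other two properties, call $k+t$ the \emph{level} of $\mF^{k,t}_{ij}$ and $\mG^{k,t}$. Equations \eqref{eq:Z}--\eqref{eq:F} express each level in terms of the previous one, and the base cases have degree at most $1$. Suppose the previous level has degree at most $M\ge1$. Then $\mZ^{k,t}$, $\mG^{k,t}$ and $\mF^{k,t}_{ij}$ have degrees at most $2M$, $(2r-1)M$ and $(2r+1)M$, respectively. For $r=2$, the three equations add $2$, $2$ and $3$ to the depth.
\end{proof}

\subsection{Evaluating a Block Circuit}

The next lemma is the construction of Ben-Or and Cleve~\cite{BC92}, run on sub-blocks. We include the proof to track its space.

\begin{lemma}\label{lem:eval}
Consider an $S$-explicit block circuit of depth $D$ and width $s=cw$ over a finite field $\E$, where $S\ge\log(s|\E|)$. Any entry of any gate can be computed in
\[
3w\lceil\log|\E|\rceil+O(D\log 2c+S)
\]
bits. The running time is $(4c)^D$ times a polynomial.
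\end{lemma}

\begin{algorithm}[t]
\caption{$\textsc{Push}(\mM,u,v,a,b,\sigma)$}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Effect}
\Input{A gate $\mM$, indices $u,v\in[c]$, distinct $a,b\in[3]$, and a sign $\sigma$}
\Output{$\vr_b\gets\vr_b+\sigma\,\mM^{[u,v]}\vr_a$, with the other two registers unchanged}
\uIf{$\mM$ is a leaf}{update $\vr_b$ in place, one matrix entry at a time\;}
\uElseIf{$\mM=\mP\pm\mQ$}{$\textsc{Push}(\mP,u,v,a,b,\sigma)$;\quad $\textsc{Push}(\mQ,u,v,a,b,\pm\sigma)$\;}
\ElseIf{$\mM=\mP\mQ$}{
let $d$ be the element of $[3]\setminus\{a,b\}$\;
\For{$x=1$ \KwTo $c$}{
$\textsc{Push}(\mP,u,x,d,b,-\sigma)$;\quad $\textsc{Push}(\mQ,x,v,a,d,+1)$\;
$\textsc{Push}(\mP,u,x,d,b,+\sigma)$;\quad $\textsc{Push}(\mQ,x,v,a,d,-1)$\;}}
\end{algorithm}

\begin{proof}
Cut the value $\mM$ of each gate into $w\times w$ sub-blocks $\mM^{[u,v]}$, for $u,v\in[c]$. Keep three registers $\vr_1,\vr_2,\vr_3\in\E^w$, shared by all recursive calls.

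\textbf{Correctness.} We claim that \textsc{Push} has its stated effect for arbitrary initial contents of the registers. We use induction on the depth. Leaves, sums and differences are clear. For a product, one iteration of the loop restores $\vr_d$ and adds to $\vr_b$ the vector
\[
-\sigma\mP^{[u,x]}\vr_d+\sigma\mP^{[u,x]}\bigl(\vr_d+\mQ^{[x,v]}\vr_a\bigr)=\sigma\mP^{[u,x]}\mQ^{[x,v]}\vr_a.
\]
Summing over $x$ proves the claim. To read an entry, we push from a register holding a unit vector into a register holding zero.

\textbf{Performance.} The call tree has depth at most $D$, and each call has at most $4c$ children. We store only the sequence of child numbers that leads to the current call, which takes $O(D\log2c)$ bits. The arguments of a call depend only on this sequence. Whenever they are needed, we recompute them in $O(S)$ bits by walking down from the root.
\end{proof}

\subsection{Powers and the Characteristic Polynomial}

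We pass from powers to the characteristic polynomial by the bordering identity that underlies Berkowitz's algorithm~\cite{Ber84}. It never increases the dimension, which is essential here.

\begin{lemma}\label{lem:reduce}
Let $r=2$ and $2^T>n$, let $\E$ be a finite field with $|\E|>5^{K+T}+1$, and let $\mA\in\E^{n\times n}$. Any entry of $\mA^\ell$ with $0\le\ell\le n$, and any coefficient $\chi_j(\mA)$, can be computed in $O(\log|\E|)$ bits and $\poly(|\E|)$ time, given an oracle for the entries of $\mPhi_\mB(\zeta)$. Here $\zeta$ ranges over $\E$, and $\mB$ ranges over the leading principal submatrices of $\mA$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circuit} and Fact~\ref{fact:coef}, and ignoring the padding,
\begin{equation}\label{eq:power}
\mB^\ell=-\sum_{\zeta\ne0}\zeta^{-\ell}\,\mPhi_\mB(\zeta)\qquad(0\le\ell\le n).
\end{equation}
This gives the powers. Next, write the leading $i\times i$ submatrix of $\mA$ as $\mB_i=\left[\begin{smallmatrix}\mB_{i-1}&\vv_i\\ \vu_i^\top&a_{ii}\end{smallmatrix}\right]$. Taking a Schur complement over $\E[[z]]$ gives
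\[
\det(\mI-z\mB_i)=\det(\mI-z\mB_{i-1})\cdot\bigl(1-a_{ii}z-z^2\,\vu_i^\top(\mI-z\mB_{i-1})^{-1}\vv_i\bigr).
\]
Thus $\det(\mI-z\mA)\equiv\prod_{i=1}^n\pi_i(z)\pmod{z^{n+1}}$, where
\[
\pi_i(z)=1-a_{ii}z-\sum_{\ell=0}^{n-2}z^{\ell+2}\,\vu_i^\top\mB_{i-1}^\ell\vv_i.
\]
The product has degree at most $n^2<4^T<|\E|-1$. By Fact~\ref{fact:coef},
\[
\chi_j=-\sum_{\zeta\ne0}\zeta^{-j}\prod_{i=1}^n\pi_i(\zeta).
\]
After substituting \eqref{eq:power}, this is a constant number of nested sums and products, each with at most $|\E|$ terms. Each of them needs one counter and one accumulator.
\end{proof}

\subsection{Sublinear Space over Small Fields}

\begin{theorem}\label{thm:small}
There is a deterministic algorithm that, given a prime $p\le n$, a matrix $\mA\in\F_p^{n\times n}$ and a vector $\vb\in\F_p^n$, outputs the characteristic polynomial of $\mA$ and, if $\mA$ is invertible, the vector $\mA^{-1}\vb$. It runs in time $\poly(n)$ and uses $O(n\log(p\log n)/\log n)$ bits.
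\end{theorem}

The proof simulates an extension field over a much smaller field. Doing so gate by gate, as in \cite{HY11}, would multiply the depth by $\log\log n$. We instead reduce degrees only occasionally, by an interpolation step like that of \cite{BGW88}.

\begin{proof}
By Cramer's rule it suffices to compute the coefficients $\chi_j$. Let $K=T=\lceil\log(n+1)\rceil$ and $s=\lceil n/K\rceil$. Let $e$ be the least integer with $p^e>25^K+1$. Then $2\le e=O(\log n)$ and $p^e=\poly(n)$. Find an irreducible $g\in\F_p[x]$ of degree $e$ by exhaustive search, and put $\E=\F_p[x]/(g)$. By Lemma~\ref{lem:reduce}, it suffices to compute one entry of the circuit of Lemma~\ref{lem:circuit} at a point $z=\zeta\in\E$. This circuit has depth $D=O(\log n)$.

Let $h=\lceil\log e\rceil$. Unfold the circuit into a tree, and \emph{mark} the gates whose distance from the root is a multiple of $h$, including the root. View the leaves as matrices over $\F_p[x]$ of degree less than $e$. Consider evaluating the tree over $\F_p[x]$ and reducing modulo $g$ only at marked gates. The root then holds the desired matrix over $\E$. Each level at most doubles the degree. So the value $\mP$ of a marked gate, before it is reduced, has degree at most $2^h(e-1)$.

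Let $\F$ be the smallest field of characteristic $p$ with at least $2^he$ elements, so that $|\F|\le2pe^2$. Fix $\Xi\subseteq\F$ of size $2^he$, and let $\Lambda_\xi\in\F[x]$, for $\xi\in\Xi$, be its Lagrange basis. Since $\deg\mP<|\Xi|$ and reduction modulo $g$ is $\F$-linear,
\begin{equation}\label{eq:degred}
(\mP\bmod g)(\eta)=\sum_{\xi\in\Xi}(\Lambda_\xi\bmod g)(\eta)\cdot\mP(\xi)\qquad\text{for all }\eta\in\Xi.
\end{equation}

Now build a block circuit over $\F$ that computes the value of each gate of the tree at each point $x=\xi\in\Xi$. Sums, differences and products commute with evaluation, so they are copied for each $\xi$. At a marked gate we also insert \eqref{eq:degred}, as one layer of products with scalar matrices followed by a balanced tree of sums. This adds at most $1+\lceil\log|\Xi|\rceil\le2h+1$ to the depth. The new circuit therefore has depth at most
\[
D+(D/h+1)(2h+1)=O(\log n).
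\]
A new gate is named by an old gate, its distance from the root, at most two points of $\Xi$, and a position in the summation tree. The polynomial $\Lambda_\xi\bmod g$ is found in $O(e\log|\F|)$ bits by multiplying linear factors modulo $g$. So the new circuit is $O(\log^2n)$-explicit.

Lemma~\ref{lem:eval} with $c=1$ evaluates any of its entries in polynomial time and $O(s\log|\F|+\log^2n)$ bits, which is the claimed bound. Finally, we interpolate the desired element of $\E$ from its values at $e$ points of $\Xi$.
\end{proof}

\section{Linear System Solving over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

We now prove the main theorem. An integer is \emph{$\beta$-bit} if its absolute value is less than $2^\beta$, where $\beta\ge1$.

\begin{theorem}\label{thm:solve}
There is a deterministic algorithm \textsc{Solve} with the following guarantees. It is given $\mA\in\Z^{n\times n}$ and $\vb\in\Z^n$ with $\beta$-bit entries, $\eps\in(0,1)$, and $c\in[n]$. Let $N=n\beta+\log(1/\eps)$.
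\begin{itemize}
\item If $\mA$ is singular, it outputs \texttt{SINGULAR}.
\item Otherwise it outputs $\Delta=\det\mA$ and the integer vector $\vy=\Delta\cdot\mA^{-1}\vb$ in binary, followed by a vector $\widehat\vx\approx_\eps\mA^{-1}\vb$ of $O(\log(N/\eps))$-bit floating points.
\item It uses $n/c+O(\log N\log2c)$ bits of space and $N^{O(\log2c)}$ bit operations.
\end{itemize}
In particular, for every constant $\delta>0$, it runs in $\poly(N)$ time and $\delta n+O(\log N)$ bits.
\end{theorem}

In the setting of \cite{LNY25}, the entries of $\mA$ are at most $U$ and those of $\vb$ are at most $U^n$. The space is then $\delta n+O(\log n+\log\log(U/\eps))$.

\subsection{Computing the Determinant}

\begin{theorem}\label{thm:char}
There is a deterministic algorithm that, given $\mA\in\Z^{n\times n}$ with $\beta$-bit entries, $c\in[n]$, and an integer $N>n\beta$, outputs in binary all coefficients $\chi_j(\mA)$ and all entries of $\mA,\mA^2,\dots,\mA^n$. It uses $n/c+O(\log N\log2c)$ bits of space and $N^{O(\log2c)}$ bit operations.
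\end{theorem}

\begin{proof}
Set
\[
r=2,\qquad K=T=\lceil\log N\rceil,\qquad X=32^K,\qquad w=\Bigl\lceil\frac{n}{18cK}\Bigr\rceil,\qquad s=18cw.
\]
Then $Ks\ge n$, $2^T>n$, and $N^5\le X\le32N^5$. Let $y$ be one of the integers to be output.

\textbf{One residue.} Let $p\in(X,2X]$ be prime. Since $p>25^K+1$, Lemma~\ref{lem:reduce} applies with $\E=\F_p$. It computes $y\bmod p$ from $\poly(N)$ entries of the circuit of Lemma~\ref{lem:circuit}, evaluated at points $\zeta\in\F_p$. That circuit has depth at most $14K$. It is $O(\log N)$-explicit, because a gate is named by $(k,t,i,j)$ and a position in \eqref{eq:Z}--\eqref{eq:F}, and an entry of $\mA$ is reduced modulo $p$ by one scan of its bits.

Apply Lemma~\ref{lem:eval} with $18c$ in place of $c$. Since $\lceil\log p\rceil\le5K+1\le6K$, the registers take at most
\[
3w\cdot6K\le n/c+18K
\]
bits. Everything else takes $O(\log N\log2c)$ bits. The time is $(72c)^{14K}\poly(N)=N^{O(\log2c)}$.

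\textbf{From residues to bits.} The entries of $\mA^\ell$ are at most $(n2^\beta)^n$ in absolute value. The same holds for $\chi_j$, since $|\chi_j|\le\binom njj!\,2^{j\beta}$. Hence $|y|<2^{N^2}$. By Fact~\ref{fact:primes}, the product of the primes in $(X,2X]$ exceeds $2^{N^5/3}\ge2^{N^2+1}$. These primes can be listed by trial division in $O(\log N)$ bits. We feed the residues of $y+2^{N^2}$ to the algorithm of Fact~\ref{fact:log}, recomputing each residue on demand, and then subtract $2^{N^2}$. This adds $O(\log N)$ bits of space and a factor $\poly(N)$ of time.
\end{proof}

\subsection{Linear System Solving}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
Theorem~\ref{thm:char} gives the bits of $\Delta=(-1)^n\chi_n(\mA)$. If $\Delta=0$, we output \texttt{SINGULAR}. Otherwise, by Cramer's rule, $y_i$ is the determinant of $\mA$ with its $i$-th column replaced by $\vb$. So Theorem~\ref{thm:char} gives the bits of $y_i$ as well.

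If $y_i=0$, let $\widehat x_i=0$. Otherwise, let $h=\log(1/\eps)+1$, and let $\operatorname{len}(\cdot)$ denote the bit length of the absolute value. Put
\[
f=\operatorname{len}(y_i)-\operatorname{len}(\Delta)-h,\qquad a=\bigl\lfloor2^{-f}|y_i/\Delta|\bigr\rfloor.
\]
Then $1/\eps=2^{h-1}\le a<2^{h+1}$. Therefore $a2^f\le|y_i/\Delta|\le(1+\eps)\,a2^f$, and we output $a2^f$ with the sign of $y_i/\Delta$. By Fact~\ref{fact:log}, these steps take $O(\log N)$ further bits and a further factor $\poly(N)$ of time.
\end{proof}

\subsection{Reducing the Running Time}\label{sec:fast}

The polynomial in Theorem~\ref{thm:solve} has a large degree. We now make it small, at the price of a larger constant in the space. Here $\mA$ is given as a list of its nonzero entries, and $\nnz\ge n$ is an upper bound on their number.

\begin{theorem}\label{thm:fast}
For all constants $\gamma\in(0,1)$ and $C\ge1$, there is a randomized algorithm with the following guarantees. It is given $\mA\in\Z^{n\times n}$ with entries in $[-n^C,n^C]$, a vector $\vb\in\Z^n$ with entries in $[-n^{Cn},n^{Cn}]$, and $\eps\in[n^{-C},1)$. With probability at least $1-n^{-C}$, it outputs \texttt{SINGULAR} if $\mA$ is singular, and floating points $\widehat\vx\approx_\eps\mA^{-1}\vb$ otherwise. It uses $O(n)$ bits of space and $O(n^{4+\gamma}\cdot\nnz)$ bit operations.
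\end{theorem}

We may assume that $n$ is large. Let $\theta=\gamma/8$, fix an integer $r$ with $r^\theta\ge300$, and set
\[
T=\lceil\log_r(n+1)\rceil,\qquad K=\lceil\theta\log_rn\rceil,\qquad s=\lceil n/K\rceil,\qquad L=(300r)^{K+T}.
\]
Since $r^{K+T}\le L\le r^{(1+\theta)(K+T)}$, we have
\begin{equation}\label{eq:params}
n^{1+\theta}\le L=O(n^{1+3\theta}),\qquad 2^K=O(n^\theta),\qquad s\log L=O(n).
\end{equation}
We work modulo primes $p\in(L,2L]$. By Lemma~\ref{lem:circuit} we have $\deg\mPhi_\mA<L\le p-1$, so \eqref{eq:power} holds for $\mB=\mA$ over $\F_p$.

The first step is to shorten the register program by using more registers, an idea due to Cleve~\cite{Cle91}. The differencing of two sweeps below follows \cite{CP26}.

\begin{lemma}\label{lem:fastpush}
For $\zeta\in\F_p$, any block of $\mPhi_\mA(\zeta)$ can be applied to a vector in $\F_p^s$ in $O(n)$ bits and $\Otil(L\cdot\nnz)$ bit operations.
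\end{lemma}

\begin{proof}
We run \textsc{Push} with $c=1$ and $r+2$ registers. A product gate may use any third register. We treat $\Gamma(\mZ)$ as a single gate, and push it from $\vr_a$ to $\vr_b$ as follows. Name the other registers $\vt_0,\dots,\vt_{r-1}$. A \emph{sweep} with sign $\sigma$ consists of three steps.
\begin{enumerate}
\item For $j=1,\dots,r-1$, do $\vt_j\gets\vt_j+\mZ\vt_{j-1}$.
\item For $j=0,\dots,r-1$, do $\vr_b\gets\vr_b+\sigma\vt_j$.
\item For $j=r-1,\dots,1$, do $\vt_j\gets\vt_j-\mZ\vt_{j-1}$.
\end{enumerate}
A sweep restores every $\vt_j$. It adds $\sigma(\Gamma(\mZ)\vt_0+\vv)$ to $\vr_b$, where $\vv$ depends only on $\vt_1,\dots,\vt_{r-1}$. We sweep with sign $-\sigma$, add $\vr_a$ to $\vt_0$, sweep with sign $\sigma$, and subtract $\vr_a$ from $\vt_0$. The net effect is $\vr_b\gets\vr_b+\sigma\Gamma(\mZ)\vr_a$, and it takes at most $6r$ pushes of $\mZ$ or $\mI$.

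Let the cost of a gate be the number of leaf calls in one push. Suppose the matrices of the previous level cost at most $M\ge1$. Then $\mZ^{k,t}$ costs at most $6M$, and $\mG^{k,t}$ costs at most $2M+72rM$. Hence $\mF^{k,t}_{ij}$ costs at most $7M+4(2M+72rM)\le300rM$. So $\mF^{K,T}_{ij}$ costs at most $L$. A leaf call is one scan of the input and takes $\Otil(\nnz)$ bit operations. The registers take $O(s\log L)=O(n)$ bits.
\end{proof}

\begin{lemma}\label{lem:oneprime}
Given a prime $p\in(L,2L]$ and $i\in[K]$, we can compute $\det\mA$ and the $i$-th block of $\adj(\mA)\vb$ modulo $p$ in $O(n)$ bits and $\Otil(2^KnL^2\cdot\nnz)$ bit operations.
\end{lemma}

\begin{proof}
Let $\tau_\ell=\tr\mA^\ell$ for $\ell\in[n]$. A \emph{window} is a list of at most $2s$ consecutive values $\tau_\ell$. To compute a window, we run through all $\zeta\ne0$, obtain $\tr\mPhi_\mA(\zeta)$ from $O(n)$ applications of Lemma~\ref{lem:fastpush}, and update one accumulator for each $\ell$ according to \eqref{eq:power}. This takes $O(n)$ bits and $\Otil(nL^2\cdot\nnz)$ bit operations.

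Newton's identities state that $j\chi_j+\sum_{\ell=1}^{j-1}\tau_{j-\ell}\chi_\ell=-\tau_j$ for $j\in[n]$. They form a lower triangular system $\mM\boldsymbol\chi=-\boldsymbol\tau$, which is invertible because $p>n$. Cut it into at most $K$ blocks of size at most $s$. Unrolling block forward substitution gives
\[
\boldsymbol\chi^{(k)}=\sum_{h\ge0}\ \sum_{k_0<\dots<k_h=k}(-1)^{h+1}\,\mM_{k_hk_h}^{-1}\mM_{k_hk_{h-1}}\cdots\mM_{k_1k_1}^{-1}\mM_{k_1k_0}\,\mM_{k_0k_0}^{-1}\,\boldsymbol\tau^{(k_0)}.
\]
There are at most $2^K$ terms, and each has $O(K)$ factors. Each factor is determined by one window. Given that window, it can be applied to a vector with $O(s^2)$ field operations and $O(s)$ stored elements. Evaluating the terms one at a time, from right to left, yields any block $\boldsymbol\chi^{(k)}$ within the claimed bounds. This includes $\det\mA=(-1)^n\chi_n$.

Finally, the Cayley--Hamilton theorem and \eqref{eq:power} give
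\[
\adj(\mA)\vb=(-1)^{n-1}\sum_{j=0}^{n-1}\chi_j\mA^{n-1-j}\vb=(-1)^n\sum_{\zeta\ne0}\Bigl(\sum_{j=0}^{n-1}\chi_j\zeta^{j+1-n}\Bigr)\mPhi_\mA(\zeta)\vb.
\]
We split the inner sum into the term $\chi_0=1$ and the blocks $\boldsymbol\chi^{(k)}$, and handle these parts one after another. For each part and each $\zeta$, the $i$-th block of $\mPhi_\mA(\zeta)\vb$ takes $K$ applications of Lemma~\ref{lem:fastpush}, plus $\Otil(n^2)$ bit operations to reduce $\vb$ modulo $p$. The total is within the claimed bounds.
\end{proof}

Fact~\ref{fact:log} would request each residue too often. We replace it with a randomized version of sign determination in residue number systems~\cite{BEPP99}.

\begin{lemma}\label{lem:leading}
Consider $O(s)$ integers of absolute value $n^{O(n)}$, and a subroutine that returns all their residues modulo a given prime in $(L,2L]$. With probability at least $1-n^{-C-1}$, we can compute a floating point $\widetilde y\approx_{\eps/4}y$ for each of these integers $y$. This takes $\Otil(n)$ calls, $O(n)$ further bits, and $\Otil(nL^2)$ further bit operations per call.
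\end{lemma}

\begin{proof}
Let $p_1<p_2<\cdots$ be the primes in $(L,2L]$, and let $Q_j=p_1\cdots p_j$. Choose $J=O(n)$ so that $L^J\ge4|y|$ for all the integers $y$. By Fact~\ref{fact:primes} and \eqref{eq:params}, there are at least $2J$ primes in the range. Let $\eta=\eps/(80L)$. For one integer $y$ and for $0\le j\le J$, define
\[
u_i=y\,(Q_j/p_i)^{-1}\bmod p_i\quad(i\le j),\qquad\alpha=\sum_{i\le j}u_i/p_i.
\]
By the Chinese Remainder Theorem, $\alpha-y/Q_j$ is an integer. Let $\widetilde\alpha$ be the same sum with each term truncated to $\lceil\log(J/\eta)\rceil$ bits, so that $|\widetilde\alpha-\alpha|\le\eta$. Let $h=\lfloor\widetilde\alpha+1/2\rfloor$, and define the integer $y^{(j)}=Q_j(\alpha-h)$. Call $j$ \emph{good} if $y^{(j)}=y$.

If $|y|\le Q_j/4$, then $\widetilde\alpha$ is within $1/4+\eta<1/2$ of the integer $\alpha-y/Q_j$, so $j$ is good. In particular $J$ is good. Also, $0$ is good exactly when $y=0$, in which case we output $0$. Otherwise, binary search finds a good $j$ such that $j-1$ is not good. This does not require monotonicity. Then $|y|>Q_{j-1}/4\ge Q_j/(8L)$. Hence $\widetilde\alpha-h$ approximates $\alpha-h=y/Q_j$ with relative error at most $8L\eta=\eps/10$. We multiply it by an $O(\log n)$-bit floating point that approximates $Q_j$ with relative error $\eps/10$, and obtain $\widetilde y\approx_{\eps/4}y$.

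To test whether $j$ is good, pick a uniformly random prime $q\in(L,2L]$ and compare $y^{(j)}$ with $y$ modulo $q$. We have $|y^{(j)}-y|\le(1/2+\eta)Q_J+Q_J/4\le Q_J$. A nonzero difference therefore has at most $J$ prime factors in the range, and it is detected with probability at least $1/2$. With $O(\log n)$ repetitions per test, all tests are correct with the required probability.

One repetition takes one call for $q$ and one pass over $p_1,\dots,p_J$. During the pass we accumulate $\widetilde\alpha$. We also accumulate $Q_j\alpha\bmod q$, by the recurrence $v_0=0$, $v_i=v_{i-1}p_i+u_iQ_{i-1}$, which ends with $v_j=Q_j\alpha$. The required products of primes are recomputed modulo $p_i$ or $q$, with the primes listed by trial division, in $\Otil(L^2)$ time. This takes $O(\log n)$ bits per integer. So all $O(s)$ binary searches can share the same $O(\log^2n)$ passes, each with its own value of $j$.
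\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
For $i=1,\dots,K$, apply Lemma~\ref{lem:leading} to $\det\mA$ and the $i$-th block of $\adj(\mA)\vb$, with Lemma~\ref{lem:oneprime} as the subroutine. All these integers have absolute value $n^{O(n)}$. If the determinant is zero, output \texttt{SINGULAR} and stop. Otherwise, output the quotients of the approximations, rounded to within a factor $e^{\eps/2}$. They satisfy $\widehat\vx\approx_\eps\mA^{-1}\vb$, except with probability $Kn^{-C-1}\le n^{-C}$. The space is $O(n)$ bits. By \eqref{eq:params}, the time is
\[
\Otil(2^Kn^2L^2\cdot\nnz)=\Otil(n^{4+7\theta}\cdot\nnz)\le O(n^{4+\gamma}\cdot\nnz).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

In this section $\delta>0$ is any constant, the inputs have $\beta$-bit entries, and all algorithms are deterministic.

\subsection{Linear Regression and Rank}

\begin{corollary}
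Given $\mA\in\Z^{n\times d}$ of any rank, with $n\ge d$, and $\vb\in\Z^n$, we can output the rank of $\mA$ and the exact minimum-norm minimizer of $\|\mA\vx-\vb\|_2$ in $\poly(n\beta)$ time and $\delta d+O(\log(n\beta))$ bits.
\end{corollary}

\begin{proof}
We use Decell's formula~\cite{Dec65}. The entries of the $d\times d$ matrix $\mB=\mA^\top\mA$ can be recomputed in logarithmic space. Theorem~\ref{thm:char} therefore gives its powers and its coefficients $\chi_j$. Since $\mB$ is diagonalizable, its rank $\rho$, which is also the rank of $\mA$, is the largest $j$ with $\chi_j\ne0$. The roots of $\sum_{j\le\rho}\chi_jx^{\rho-j}$ are the nonzero eigenvalues of $\mB$. So this polynomial annihilates the restriction of $\mB$ to its range, which contains $\mA^\top\vb$. The minimum-norm minimizer is the solution of $\mB\vx=\mA^\top\vb$ in that range, namely
\[
\vx=-\frac1{\chi_\rho}\sum_{j=0}^{\rho-1}\chi_j\,\mB^{\rho-1-j}\mA^\top\vb.
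\]
Fact~\ref{fact:log} computes the numerators in logarithmic additional space.
\end{proof}

\subsection{Eigenvalues and Singular Values}

\begin{corollary}
Given $\eps\in(0,1)$ and a symmetric $\mA\in\Z^{n\times n}$, we can output all eigenvalues of $\mA$, with multiplicity, up to additive error $\eps$. This takes $\poly(n,\beta,\log(1/\eps))$ time and $\delta n+O(\beta+\log(n/\eps))$ bits. The same bounds hold for the singular values of an arbitrary $\mA\in\Z^{n\times n}$.
\end{corollary}

\begin{proof}
For an integer $a$, the characteristic polynomial of the integer matrix $\eps^{-1}\mA-a\mI$ has only real roots. Descartes' rule of signs is exact for such polynomials. So the number of sign changes in its coefficients, which Theorem~\ref{thm:char} provides, is the number of eigenvalues of $\mA$ that exceed $a\eps$. For each $i\in[n]$, a binary search over $|a|\le n2^\beta/\eps$ locates the $i$-th eigenvalue. For singular values, use the eigenvalues of $\left[\begin{smallmatrix}\mathbf{0}&\mA\\ \mA^\top&\mathbf{0}\end{smallmatrix}\right]$, with $\delta/2$ in place of $\delta$.
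\end{proof}

\subsection{Catalytic Space}

Catalytic memory~\cite{BCKLS14} starts with arbitrary contents, which must be restored when the algorithm halts. The next corollary improves the bound of $n\log^{O(1)}n$ catalytic bits for the determinant in \cite{CDS26}.

\begin{corollary}
The outputs of Theorems~\ref{thm:solve} and~\ref{thm:char} can be computed in $\poly(N)$ time with $O(\log N)$ ordinary bits and $\delta n$ catalytic bits.
\end{corollary}

\begin{proof}
For constant $c$, everything except the $3w$ register cells in Lemma~\ref{lem:eval} fits in $O(\log N)$ bits. We store the cells catalytically by the shifting method of \cite{CP26}. Give each cell $m=O(\log N)$ bits, where $2^m>3wp$. Call a cell \emph{valid} if its value $v$ is less than $p\lfloor2^m/p\rfloor$. A valid cell represents $v\bmod p$, and updates keep $\lfloor v/p\rfloor$ fixed. Fewer than $p$ values are invalid, so some common shift modulo $2^m$ makes all $3w$ cells valid. We find such a shift by exhaustive search and apply it.

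\textsc{Push} is correct for any initial contents. To read an entry, record the relevant coordinate of $\vr_b$, push with sign $-1$, add a unit vector to $\vr_a$, and push with sign $+1$. The recorded coordinate has changed by the desired entry. We then undo these steps in reverse order and undo the shift. The cells take $O(n/c+\log N)$ bits. We choose $c$ large and keep the excess of $O(\log N)$ bits in ordinary memory.
\end{proof}

\section{Conclusion and Discussion}\label{sec:concl}

We have shown that a polynomial-time linear system solver needs less than one bit of memory per unknown. This settles the question of truly linear space from \cite{LNY25}. Two gaps remain.

First, we do not obtain $o(n)$ bits over $\Q$ in polynomial time, because the exponent in Theorem~\ref{thm:solve} grows like $\log(1/\delta)$. As observed in \cite{LNY25}, an entry-wise solver also decides directed reachability. The natural target is therefore the bound $n/2^{\Theta(\sqrt{\log n})}$ of \cite{BBRS98}, and going beyond it would improve on that algorithm. Our construction stops at $K=O(\log n)$ blocks. Its recursion has the shape of a universal tree, and such trees have superpolynomial size once their height is $\omega(\log n)$~\cite{CDFJLP19}. This suggests that a different idea is needed, but it is not a lower bound for linear systems.

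Second, Theorem~\ref{thm:fast} is slower than the solver of \cite{LNY25} by a factor of about $n^{2+\gamma}$. One factor of $n$ pays for interpolation in $z$, and the other pays for computing traces. We do not know whether $O(n)$ bits and $\Otil(n^2\cdot\nnz)$ time can be achieved together.

\end{document}
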